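\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\pf}{Pf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\adj}{adj}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
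\newcommand{\rr}{\mathcal{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\BL}{\mathcal{L}}
\newcommand{\x}{\underline{x}}
\newcommand{\T}{\underline{T}}
\newcommand{\h}{\underline{h}}
\newcommand{\z}{\underline{z}}
\newcommand{\el}{\underline{\ell}}

\title[Rees Algebras over Hypersurface Rings: A Short Proof]{Rees Algebras of Height Three Gorenstein Ideals in Hypersurface Rings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weaver's theorem on the equations and the depth of the Rees algebra of a linearly presented Gorenstein ideal of height three in a hypersurface ring. The adjugate of the Jacobian dual provides a substitution under which every gcd-iteration becomes division by one variable. The equations then follow from unique factorization and unmixedness, and Cohen-Macaulayness is decided by the socle of a complete intersection.
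\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a theorem of Weaver on Rees algebras over hypersurface rings. If $I=(f_1,\ldots,f_n)$ is an ideal of a Noetherian ring $R$, its Rees algebra $\rr(I)=R[It]$ is a quotient of $R[T_1,\ldots,T_n]$ by way of $T_i\mapsto f_it$. The ideal $\J$ that is factored out is called the \textit{defining ideal}, and its generators are equations for the blowup along $V(I)$.

For linearly presented Gorenstein ideals of height three satisfying $G_d$ in a polynomial ring of dimension $d$, these equations were found by Morey \cite{Morey} when $\mu(I)=d+1$, and by Kustin, Polini, and Ulrich \cite{KPU17} in general. Weaver carried Morey's result over to hypersurface rings, where the one nonlinear equation gives way to a recursively defined sequence. The recursion is recalled in Algorithm~\ref{alg}.

\begin{theorem}[{\cite[5.2, 5.7(a)]{W}}]\label{main}
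Let $k$ be an infinite field and $R=k[x_1,\ldots,x_{d+1}]/(f)$, where $f$ is a form of degree $m\geq 1$. Suppose that $I\subset R$ is a perfect Gorenstein ideal of grade three with $\mu(I)=d+1$ that satisfies $G_d$. Suppose also that $I$ is presented by an alternating matrix $\varphi$ of linear forms whose entries generate the homogeneous maximal ideal of $R$. Then $\J$ is the image in $R[T_1,\ldots,T_{d+1}]$ of
$$\BL_m+\big(\gcd I_{d+1}(\BB_m)\big),$$
where $(\BB_m,\BL_m)$ is the $m^{\text{th}}$ gcd-iteration. Moreover, $\dep\rr(I)\geq\dim\rr(I)-1$, and $\rr(I)$ is Cohen-Macaulay exactly when $m=1$.
\end{theorem}

The proof in \cite{W} follows the method of divisors of \cite{KPU11,BM}. It bounds an index of saturation through local cohomology, applies Morey's theorem to a hyperplane section, and uses linkage to identify the defining ideal with a symbolic power of an auxiliary ideal. It then matches the iterations with the ordinary power and proves that the two powers agree. The failure of Cohen-Macaulayness is quoted from a criterion of Polini and Ulrich.

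We give a proof that needs none of these steps. Lift $\varphi$ to the polynomial ring and let $A$ be the symmetric algebra of the cokernel of the lift. The Jacobian dual of the lift has adjugate $(T_ih_j)_{i,j}$, for coprime forms $h_j\in Q=k[T_1,\ldots,T_{d+1}]$, and $x_j\mapsto h_ju$ embeds $A$ in the polynomial ring $Q[u]$. There $f$ becomes $Fu^m$, with $F=f(h_1,\ldots,h_{d+1})$, and the gcd-iterations become
$$Fu^{m-1},\ Fu^{m-2},\ \ldots,\ F.$$
A divisibility argument in $Q[u]$ shows that these elements are a $Q$-basis for the kernel of $\sym(I)\to\rr(I)$. This gives both the equations and the bound on the depth. Apart from basic commutative algebra, we use only the three classical results stated in Section~\ref{prelim}, and the case $m=1$ is proved rather than assumed.

Several ingredients have earlier sources. The lift and Proposition~\ref{lift} are from \cite[3.3, 3.4]{W}, and the factorization and coprimality of the minors correspond to \cite[4.1, 5.1]{W}; we reprove all of these. The embedding in $Q[u]$ is an instance of the identification of the Rees algebras of a birational map and its inverse, with the inverse read off from the Jacobian dual \cite[2.18]{DHS}. Trading the variables $x_j$ for the coordinates of the inverse, one at a time, is the \textit{birational downgrading} of Hassanzadeh and Simis \cite[\S 4]{HS}. Weaver \cite{W25} uses downgrading for the maximal ideal of a hypersurface ring, again with the method of divisors. The torsion of a symmetric algebra is studied as a $Q$-module, by duality, in \cite{KPUbi,W24}. Our contribution is to recognize the gcd-iterations as a downgrading and to compute the torsion directly in $Q[u]$. We also mention recent work of Polini, Ulrich, and Weaver, which under additional hypotheses derives the equations of $\rr(I)$ from those of $\rr(I_1(\varphi))$. We know that work only from the account in \cite[\S 1]{Ramirez}, so we have not been able to compare its arguments with ours.

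The paper is arranged as follows. Section~\ref{prelim} fixes terminology and states the quoted results. The embedding of $A$ is constructed in Section~\ref{param} and applied to the gcd-iterations in Section~\ref{iter}. Theorem~\ref{main} is proved in Section~\ref{result}.

\section{Preliminaries}\label{prelim}

\subsection{Rees Algebras of Ideals}
Let $I$ be an ideal with a presentation matrix $\varphi$ having $n$ rows, and write $\T$ for the row $[T_1\ldots T_n]$. The entries of $\T\cdot\varphi$ define the symmetric algebra $\sym(I)$, which maps onto $\rr(I)$. When this map is an isomorphism, $I$ is \textit{of linear type}. The condition $G_s$ asks that $\mu(I_\p)\leq\hgt\p$ for every prime $\p\supseteq I$ of height less than $s$, and $G_\infty$ means $G_s$ for every $s$. For $I$ of positive grade, $G_s$ amounts to $\hgt I_{n-i}(\varphi)\geq i+1$ for $1\leq i\leq s-1$. The depth of a graded ring or module is always taken at the homogeneous maximal ideal.

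\subsection{Three Classical Results}
We write $\pf_{n-1}(\theta)$ for the ideal of submaximal Pfaffians of an $n\times n$ alternating matrix $\theta$.

\begin{theorem}[{\cite[2.1]{BE}}]\label{BE}
Let $\theta$ be an $n\times n$ alternating matrix of linear forms over a standard graded algebra over a field. If $\theta$ presents a perfect Gorenstein ideal of grade three, then $n$ is odd and this ideal is $\pf_{n-1}(\theta)$. Conversely, if $n$ is odd and $\pf_{n-1}(\theta)$ has grade at least three, then it is a perfect Gorenstein ideal of grade three, minimally presented by $\theta$.
\end{theorem}

Such ideals are strongly Cohen-Macaulay by \cite{Huneke}, so \cite[2.6]{HSV} yields the following.

\begin{theorem}[{\cite{Huneke,HSV}}]\label{HSV}
In a Gorenstein ring, a perfect Gorenstein ideal of grade three that satisfies $G_\infty$ is of linear type and has a Cohen-Macaulay Rees algebra.
\end{theorem}

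\begin{lemma}[{see \cite[2.3.10]{BH}}]\label{socle}
Let $a_1,\ldots,a_s$ be a regular sequence of forms of positive degree in $k[y_1,\ldots,y_s]$, and write $[a_1\ldots a_s]=[y_1\ldots y_s]\cdot M$. Then $\det M$ generates the socle of $k[y_1,\ldots,y_s]/(a_1,\ldots,a_s)$. In particular, $\det M$ is nonzero in this ring, and the ring vanishes in degrees above $\sum_i(\deg a_i-1)$.
\end{lemma}

\section{Parametrizing the Symmetric Algebra}\label{param}

\begin{setting}\label{setting}
From now on the hypotheses of Theorem~\ref{main} are in force. Put $n=d+1$ and
$$S=k[x_1,\ldots,x_n],\qquad Q=k[T_1,\ldots,T_n],\qquad P=S[T_1,\ldots,T_n].$$
Write $\x=[x_1\ldots x_n]$, $\m=(\x)$, and $\n=(\x,\T)\subset P$. We bigrade $P$ by $\deg x_i=(1,0)$ and $\deg T_i=(0,1)$. Since $n$ is odd and $d\geq 3$, we have $n\geq 5$.
\end{setting}

\begin{notation}\label{notation}
Fix any alternating lift $\psi$ of $\varphi$ whose entries are linear forms of $S$ generating $\m$. For $m\geq2$ the unique linear lift has this property. For $m=1$, take any linear alternating lift and, if necessary, add $f$ to a redundant entry above the diagonal and subtract it from the mirror entry. The \textit{Jacobian dual} $B(\psi)$ is the $n\times n$ matrix of linear forms of $Q$ determined by
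$$\el=[\ell_1\ldots\ell_n]=\T\cdot\psi=\x\cdot B(\psi).$$
Set $A=P/(\el)$ and $\LL=(\el,f)$, so that $\sym(I)=P/\LL=A/fA$. Let $\A$ be the preimage of $\J$ in $P$, so that $\rr(I)=P/\A$.
\end{notation}

Since $\ell_j\in\m P$, the ring $A$ contains $Q$ and $A/\m A=Q$. Since $\ell_j\in(\T)$, it contains $S$ as well. Since $\psi$ is alternating,
\begin{equation}\label{alt}
T_1\ell_1+\cdots+T_n\ell_n=\T\cdot\psi\cdot\T^t=0.
\end{equation}

\begin{proposition}\label{lift}
The ring $A$ is a Cohen-Macaulay domain of dimension $n+1$, and $\A=\LL:\m^\infty$.
\end{proposition}

\begin{proof}
For a proper homogeneous ideal $\bb\subset S$ one has $\dim S/\bb\leq\dim R/\bb R+1$, and so $\hgt\bb\geq\hgt\bb R$. Thus $J=\pf_{n-1}(\psi)$ has height at least three, and by Theorem~\ref{BE} it is a perfect Gorenstein ideal of grade three presented by $\psi$. Likewise $\hgt I_{n-i}(\psi)\geq\hgt I_{n-i}(\varphi)\geq i+1$ for $1\leq i\leq n-2$, while $\hgt I_1(\psi)=n$. So $J$ satisfies $G_\infty$. By Theorem~\ref{HSV}, $A=\sym(J)=\rr(J)$ is a Cohen-Macaulay domain of dimension $n+1$.

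A homogeneous prime $\p\neq\m R$ of $R$ has height less than $d$, so $I_\p$ is of linear type by $G_d$ and Theorem~\ref{HSV}. Hence the graded module $\A/\LL$ is supported only at $\m R$, which gives $\A\subseteq\LL:\m^\infty$. Equality holds because $\m$ contains a nonzerodivisor on $R$, and hence on $\rr(I)\subset R[t]$.
\end{proof}

\begin{proposition}\label{embed}
There is a row $\h=[h_1\ldots h_n]$ of forms of degree $n-2$ in $Q$ such that:
\begin{enumerate}[(a)]
\item $\det B(\psi)=0$ and $\adj B(\psi)=\T^t\cdot\h$;
\item $\gcd(h_1,\ldots,h_n)=1$;
\item $x_j\mapsto h_ju$ defines an injective $Q$-algebra map from $A$ to the polynomial ring $Q[u]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\q$ be a prime of $Q$ with residue field $\kappa$, and let $r$ be the rank of $B(\psi)$ over $\kappa$. Then $A\otimes_Q\kappa=\kappa[\x]/(\x\cdot B(\psi))$ is a polynomial ring over $\kappa$ in $n-r$ variables. The image of $A$ in it is an affine domain with the same fraction field, and therefore has dimension
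$$\dim Q/\q+n-r.$$
If $\q=0$, this image is $A$ itself, so $r=n-1$. If $\hgt\q=1$, the image is a proper quotient of the domain $A$ and has dimension at most $n$, so $r\geq n-1$. Thus $\det B(\psi)=0$, and the entries of $\adj B(\psi)$ are not all zero and have no common factor.

By \eqref{alt} we have $\x\cdot B(\psi)\cdot\T^t=0$, and comparing coefficients of the $x_j$ gives $B(\psi)\cdot\T^t=0$. As $B(\psi)$ has rank $n-1$ and the $T_i$ are coprime, $\T^t$ generates the kernel of $B(\psi)$ on $Q^n$. The columns of the adjugate lie in this kernel. This proves (a), and (b) follows.

From $\adj B(\psi)\cdot B(\psi)=0$ we get $\h\cdot B(\psi)=0$, so the map in (c) is well defined. Its image has transcendence degree $n+1=\dim A$ over $k$. Since $A$ is a domain, the map is injective.
\end{proof}

We henceforth regard $A$ as the subring $Q[h_1u,\ldots,h_nu]$ of $Q[u]$. Degree in $\x$ then becomes degree in $u$, and
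$$f=Fu^m,\qquad\text{where } F=f(h_1,\ldots,h_n)\in Q.$$
Here $F\neq0$, because $S\subset A$.

\section{The gcd-Iterations}\label{iter}

For a bihomogeneous $g\in\m P$, let $\partial g$ be any column of bihomogeneous elements of bidegree $\deg g-(1,0)$ with $\x\cdot\partial g=g$.

\begin{algorithm}[{\cite[4.3]{W}}]\label{alg}
Start from $g_0=f$, and for $1\leq i\leq m$ put
$$\BB_i=[\,B(\psi)\mid\partial g_{i-1}\,],\qquad \BL_i=(\el,g_0,\ldots,g_{i-1}),\qquad g_i=\gcd I_n(\BB_i).$$
The matrix $B=\BB_1$ is a \emph{modified Jacobian dual}, $\BL_1=\LL=(\x\cdot B)$, and $(\BB_i,\BL_i)$ is the $i^{\text{th}}$ \emph{gcd-iteration} of $(B,\LL)$.
\end{algorithm}

A greatest common divisor is defined only up to a nonzero scalar. Such scalars do not affect the ideals above, and we normalize them as in the next statement.

\begin{proposition}\label{gcds}
For $1\leq i\leq m$ one has $g_i=\h\cdot\partial g_{i-1}$, of bidegree $(m-i,\,i(n-2))$. Whatever columns $\partial g_{i-1}$ are chosen, the image of $g_i$ in $A$ is $Fu^{m-i}$.
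\end{proposition}

\begin{proof}
Let $C$ be any column of $n$ elements of $P$. One maximal minor of $[\,B(\psi)\mid C\,]$ is $\det B(\psi)=0$. By Cramer's rule, the one omitting column $j\leq n$ is, up to sign, the $j^{\text{th}}$ entry of $\adj B(\psi)\cdot C$, which is $T_j\,(\h\cdot C)$. The greatest common divisor of the minors is therefore $\h\cdot C$. This gives the formula for $g_i$, and its bidegree follows by induction. In $Q[u]$ we obtain
$$u\,g_i=(u\h)\cdot\partial g_{i-1}=\x\cdot\partial g_{i-1}=g_{i-1},$$
and $g_0=Fu^m$.
\end{proof}

In particular, the ideals produced by the algorithm do not depend on the choices of columns, and in $A$ we have
\begin{equation}\label{shift}
x_jg_i=h_jg_{i-1}\qquad\text{for } 1\leq j\leq n \text{ and } 1\leq i\leq m.
\end{equation}

\section{The Main Result}\label{result}

We begin with the first assertion of Theorem~\ref{main}.

\begin{theorem}\label{equations}
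In the ring $A$,
$$fA:\m^\infty=fA\oplus Qg_1\oplus\cdots\oplus Qg_m.$$
Consequently $\A=(\el,f,g_1,\ldots,g_m)=\BL_m+\big(\gcd I_{d+1}(\BB_m)\big)$, and $\J$ is the image of this ideal modulo $f$.
\end{theorem}

\begin{proof}
The sum is direct, since its terms lie in different degrees with respect to $u$. By \eqref{shift} we have $\m^ig_i\subseteq fA$, so the sum is contained in $fA:\m^\infty$.

For the converse it is enough to treat an element that is homogeneous in $u$. So let $w=au^e\in A$, with $a\in Q$ and $\m^rw\subseteq fA$. Since $x_j^rw=h_j^rau^{r+e}$ is a multiple of $Fu^m$ in $Q[u]$, the polynomial $F$ divides $h_j^ra$ for every $j$. The $h_j$ are coprime, so $a=bF$ for some $b\in Q$.

If $e<m$, then $w=bg_{m-e}$ and we are done. If $e\geq m$, choose $j$ with $h_j\neq0$. Then
$$h_j^{e-m}w=b\,x_j^{e-m}f\in fA,$$
so $fA:_Aw$ contains both $\m^r$ and $h_j^{e-m}$. Now $\m A$ is a nonzero prime of $A$ that meets $Q$ in zero. Hence no prime of height one contains $fA:_Aw$. As $A$ is Cohen-Macaulay, every associated prime of $fA$ has height one, and it follows that $w\in fA$.

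The last statement follows from Proposition~\ref{lift}.
\end{proof}

\begin{corollary}\label{free}
The kernel $N=\A/\LL$ of $\sym(I)\to\rr(I)$ is a free $Q$-module with basis $g_1,\ldots,g_m$. Moreover, $g_1,\ldots,g_m$ form a $k$-basis of $N/\n N$.
\end{corollary}

\begin{proof}
The first claim restates the theorem, as the $g_i$ are nonzero elements of the domain $A$. By \eqref{shift} we have $\m N\subseteq(\h)N\subseteq(\T)N$, so $\n N=(\T)N$.
\end{proof}

\begin{remark}
The corollary shows that none of $g_1,\ldots,g_m$ is redundant as a generator of $\J$. Neither is any $\ell_j$, since $\varphi$ is a minimal presentation and the $g_i$ have degree at least three in $\T$. This recovers $\mu(\J)=d+m+1$ from \cite[5.4]{W}. One also reads off the special fiber ring, which is $P/(\A+\m P)=Q/\big(f(h_1,\ldots,h_n)\big)$.
\end{remark}

\subsection{Depth and Cohen-Macaulayness}
The remaining assertions of Theorem~\ref{main} come from the exact sequence
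\begin{equation}\label{ses}
0\longrightarrow N\longrightarrow\sym(I)\longrightarrow\rr(I)\longrightarrow0.
\end{equation}
Here $\sym(I)=A/fA$ is Cohen-Macaulay of dimension $n$, and $\dim\rr(I)=\dim R+1=n$. In this subsection $P$ carries the total grading.

\begin{theorem}\label{depth}
One has $\dep\rr(I)\geq n-1$, and $\rr(I)$ is Cohen-Macaulay if and only if $m=1$.
\end{theorem}

\begin{proof}
By Corollary~\ref{free}, $T_1,\ldots,T_n$ is a regular sequence on $N$. The depth lemma applied to \eqref{ses} now gives $\dep\rr(I)\geq n-1$.

Replacing $\psi$ by $U^t\psi U$, for $U\in\mathrm{GL}_n(k)$, changes only the generating set of $I$. After the matching linear change of the variables $T_i$, it replaces $\el$ by $\el\cdot U$. Since $\LL$ has height $n$ and $k$ is infinite, we may therefore assume that $f,\ell_2,\ldots,\ell_n$ is a regular sequence. Extend it by linear forms $\z=z_1,\ldots,z_n$ to a system of parameters of $P$, and put
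$$\cc=(\ell_2,\ldots,\ell_n,f,\z)\subseteq\LL+(\z).$$
Then $\z$ is a system of parameters of both $\sym(I)$ and $\rr(I)$, and it is a regular sequence on $\sym(I)$. The Koszul homology sequence of \eqref{ses} identifies $H_1(\z;\rr(I))$ with the kernel of
$$\iota\colon N/(\z)N\longrightarrow P/\big(\LL+(\z)\big).$$
Thus $\rr(I)$ is Cohen-Macaulay if and only if $\iota$ is injective.

Suppose that $m\geq2$. By Lemma~\ref{socle}, $P/\cc$ vanishes in degrees above $n+m-2$. The element $g_m$ has degree $m(n-2)$, and
$$m(n-2)-(n+m-2)=(m-1)(n-3)-1>0$$
because $n\geq5$. Hence $g_m\in\cc$ and $\iota(g_m)=0$. But $g_m\notin(\z)N$ by Corollary~\ref{free}, so $\iota$ is not injective.

Suppose that $m=1$. The ideal $(\x,\z)$ contains $\cc$ and is generated by linear forms, so it equals $\n$. As $N=Qg_1$ is annihilated by $\m$, the space $N/(\z)N$ is spanned by $g_1$, and we must show that $g_1\notin\LL+(\z)$. Let $B'$ be the matrix $\BB_1$ with its first column removed. Then
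$$[\,\ell_2\ldots\ell_n\ f\mid\z\,]=[\,\x\mid\z\,]\cdot\begin{bmatrix}B'&0\\0&\mathrm{Id}_n\end{bmatrix},$$
and $\det B'=\pm T_1g_1$ by the proof of Proposition~\ref{gcds}. Lemma~\ref{socle} gives $T_1g_1\notin\cc$. On the other hand, $T_1\ell_1\in\cc$ by \eqref{alt}, so $T_1\big(\LL+(\z)\big)\subseteq\cc$. Therefore $g_1\notin\LL+(\z)$, and $\iota$ is injective.
\end{proof}

Theorems~\ref{equations} and~\ref{depth} together prove Theorem~\ref{main}.

\end{document}
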